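\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cpc}{\textsc{Capacitated Path Coloring}}

\title{Path Coloring in Capacitated Trees with $2k+O(1)$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of partitioning a family of paths in a tree into few
color classes, each of which respects given integer edge capacities. Suppose
that the whole family exceeds no capacity by more than a factor of~$k$.
Chekuri, Mydlarz, and Shepherd showed in 2003 that $4k$ colors suffice. We
prove that $2k+15$ colors suffice. If $k+1$ is prime, then $2k-1$ colors
suffice, even when every path has its own list of colors. A coloring with
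$(2+o(1))k$ colors can be found in polynomial time, which gives an asymptotic
$2$-approximation for wavelength assignment in multifiber tree networks.

The proof extends the reduction from balanced interval coloring to bipartite
edge coloring. We count the edge colorings of the resulting multigraph with
signs, modulo a prime. This yields a rule that protects all capacities along
a monotone path while excluding only $k-1$ colors.

The rule also applies to bidirected trees, to paths with demands, and to jobs
that start simultaneously on $t$ resources. For the last problem it gives the
exact worst-case number of colors, $t(k-1)+1$, whenever $k+1$ is prime.
\end{abstract}

\section{Introduction}

In an optical network with the shape of a tree, every connection uses the
unique path between its two terminals and keeps one wavelength along the whole
path. A link consists of several parallel fibers, and each fiber can carry
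each wavelength once. The operator wants to serve all connections with as few
wavelengths as possible.

To state this as a coloring problem, let $T$ be a tree with a positive integer
capacity $c(e)$ on every edge, and let $\PP$ be a family of $n$ paths in $T$,
each with at least one edge. Repeated paths are allowed. A coloring of $\PP$
is \emph{feasible} if every edge $e$ lies on at most $c(e)$ paths of any one
color.

\begin{center}
\begin{minipage}{0.9\linewidth}
\cpc\\
\textbf{Instance:} A tree $T$ with capacities $c$ and a family $\PP$ of paths.\\
\textbf{Task:} Find a feasible coloring of $\PP$ with the fewest colors.
\end{minipage}
\end{center}

The \emph{load} $n(e)$ is the number of paths through $e$, and the
\emph{congestion} of $\PP$ is
\[
  k=\max_e\,\lceil n(e)/c(e)\rceil .
\]
At least $k$ colors are necessary. If $T$ is a path, then $k$ colors are also
sufficient, because intervals have a \emph{balanced} $k$-coloring, in which
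the color classes differ in size by at most one at every
point~\cite{AHLMS}. In a tree, $3k/2$ colors can be necessary: take a star
with three edges of capacity one, and $k/2$ paths between each pair of leaves.

If all capacities are one, a greedy algorithm that works from the root
downwards uses at most $2k-1$ colors. Each of the two halves of a path meets
at most $k-1$ earlier paths. This argument breaks down for general capacities,
since different edges of the same half can be saturated in different colors.
We are led to the following questions:
\begin{enumerate}[(i)]
\item Do about $2k$ colors suffice for arbitrary capacities?
\item Can such a coloring be computed in polynomial time?
\item What happens for directed paths, for requests with more than two parts,
  and for paths with unequal demands?
\end{enumerate}

For unit capacities, the tight bound is $\lfloor 3k/2\rfloor$; see Raghavan
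and Upfal~\cite{RU}. For general capacities, Cheriyan, Jord\'an, and
Ravi~\cite{CJR} showed that three colors suffice when $k=2$. Chekuri, Mydlarz,
and Shepherd~\cite{CMS} proved the bound $4k$ for all $k$; see also Erlebach
et al.~\cite{EPPS} for the application to multifiber networks. A bound of
$\alpha k+o(k)$ colors implies that the linear program for weighted
multicommodity flow in trees has integrality gap at most $\alpha$~\cite{CMS}.
In the other direction, a bound on the gap yields only a fractional coloring.
The gap is conjectured to be $3/2$, and Harb~\cite{Harb} recently reduced the
upper bound from $4$ to $5/2$. We know of no earlier coloring theorem with a
leading constant below $5/2$.

A related line of work colors the common ground set of $d$ matroids, each of
which can be covered by $k$ independent sets. Aharoni, Berger, Jo\'o, Kotlar,
and Ziv recently showed that $d(k-1)+1$ common independent sets suffice;
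see~\cite{BCCLR} for this result and an algorithm. Arndt, Geelen, and
Swamy~\cite{AGS} obtain the same bound with tensor products when all but one
of the matroids are representable. We use tensor products as well. These
theorems do not answer our questions, however. The feasible sets of intervals
on a line already fail to form a matroid, and a path may be subject to
arbitrarily many capacity constraints.

Our starting point is the algorithm of Antoniadis et al.~\cite{AHLMS} for
balanced interval coloring. They add virtual intervals so that startpoints and
endpoints come in blocks of~$k$. Each interval then becomes an edge of a
bipartite multigraph on the blocks, and an edge coloring solves the problem.
We combine this construction with a congruence of Glynn~\cite{Glynn}, which
was used by Glynn for the Alon--Tarsi conjecture and recently by
Jafari~\cite{Jafari} for list edge coloring.

\subparagraph{Our Contributions.}
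We answer the three questions as follows.
\begin{enumerate}[(i)]
\item Every instance has a feasible coloring with $2k+15$ colors
  (Theorem~\ref{thm:all}). If $k+1$ is prime, then $2k-1$ colors suffice, and
  they may be prescribed by a separate list for each path
  (Theorem~\ref{thm:prime}).
\item A deterministic polynomial-time algorithm finds a feasible coloring with
  $(2+o(1))k$ colors, where $o(1)$ refers to $k\to\infty$
  (Theorem~\ref{thm:alg}).
\item In bidirected trees, $(2+o(1))k$ colors suffice. For jobs consisting of
  $t$ intervals with a common start, the worst case is exactly $t(k-1)+1$ if
  $k+1$ is prime, and $(1+o(1))tk$ in general. For paths whose demands do not
  exceed the smallest capacity, $22k+45$ colors suffice
  (Section~\ref{sec:gen}).
\end{enumerate}
We do not close the gap to the lower bound $3k/2$ for trees, and our
polynomial-time algorithm does not attain the bound $2k+15$.

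\section{Path Colorings}

We first carry the block construction over from lines to trees. We then treat
the case that $k+1$ is prime, pass to arbitrary $k$, and finally give the
algorithm. Throughout, $[k]=\{1,\dots,k\}$.

\subsection{Legs and Blocks}\label{sec:blocks}

It is convenient to work in a rooted forest with positive integer capacities.
A \emph{leg} is a path from a vertex, its \emph{bottom}, to an ancestor of that
vertex, its \emph{top}. In a rooted tree, every path splits at its highest
vertex into one or two legs. Load, congestion, and feasibility are defined for
legs as they are for paths. We write $c_v$ for the capacity of the edge from
$v$ to its parent, and set $c_v=0$ if $v$ is a root.

Consider a family of legs with congestion at most $k$, each with at least one
edge. We call these legs \emph{real} and add \emph{virtual} legs in two steps.
\begin{itemize}
\item For every edge $e$, add legs consisting of $e$ alone until its load is
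  exactly $k\,c(e)$.
\item At a vertex $v$, the number of bottoms minus the number of tops is now
  $kc_v-\sum_u kc_u$, where $u$ ranges over the children of $v$. Hence the two
  numbers are congruent modulo~$k$. Add fewer than $k$ edgeless legs, with
  bottom and top $v$, to make both divisible by $k$.
\end{itemize}
Partition the legs with bottom $v$ arbitrarily into \emph{start blocks} of
size $k$, and the legs with top $v$ into \emph{end blocks} of size $k$. These
are the blocks \emph{at} $v$. Fix an order within each block. Every leg lies
in one start block and one end block, so the legs are the edges of a
$k$-regular bipartite multigraph on the blocks.

Let $T_v$ be the subtree consisting of $v$ and its descendants. Let $S_v$ and
$D_v$ be the sets of start blocks and end blocks at vertices of $T_v$. Let
$O_v$ be the set of legs with bottom in $T_v$ and top outside $T_v$. These are
the legs that use the edge above $v$.

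\begin{lemma}\label{lem:count}
For every vertex $v$, we have $|O_v|=kc_v$ and $|S_v|=|D_v|+c_v$.
\end{lemma}
\begin{proof}
The first equation holds by construction. There are $k|S_v|$ legs with bottom
in $T_v$. They include the $k|D_v|$ legs with top in $T_v$, and the remaining
ones form $O_v$.
\end{proof}

By the same count, every perfect matching of the multigraph has load exactly
$c(e)$ on each edge $e$. So an edge coloring gives a feasible $k$-coloring of
the legs, just as for intervals~\cite{AHLMS}. The difficulty is that the two
legs of a path must receive the same color.

\subsection{Existence when $k+1$ is Prime}\label{sec:prime}

We begin with an outline. Colors are represented by vectors in a
$k$-dimensional space, any $k$ of them linearly independent. To each vertex
$v$ we attach a multilinear form $f_v$ with one vector argument per leg in
$O_v$. On unit vectors, it is a signed count of the ways to extend an edge
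coloring of the multigraph into $T_v$. The form vanishes if a color exceeds
the capacity above $v$. Moreover, if $f_v$ is nonzero, then so are the forms
of the children of $v$. When we color a leg, we therefore have to watch only
the form of its highest edge. The vectors that destroy this form lie in a
proper subspace, which contains at most $k-1$ colors.

It remains to ensure that the forms are nonzero at the beginning. For this we
use the following theorem; the statement is also recorded in~\cite{IS}.

\begin{theorem}[Glynn~\cite{Glynn}]\label{thm:glynn}
Let $p$ be prime and let $Y$ be an $N\times N$ matrix of indeterminates. Let
$L$ be a nonnegative integer $N\times N$ matrix with all row and column sums
equal to $p-1$, and let $C_L$ be the coefficient of
$\prod_{i,j}Y_{ij}^{L_{ij}}$ in $(\det Y)^{p-1}$. Then
\[
  C_L\prod_{i,j}L_{ij}!\equiv(-1)^N \pmod p .
\]
\end{theorem}

Let $p=k+1$ be prime, let $\F$ be a field of characteristic $p$, and let
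$\varepsilon_1,\dots,\varepsilon_k$ be the unit vectors of $\F^k$. Introduce
an indeterminate $X_\ell$ for every leg $\ell$, real or virtual.

Fix a vertex $v$. For a leg $\ell$ with bottom in $T_v$, let
$s_\ell\in\F^{S_v}$ be the unit vector of its start block. For an end block
$d\in D_v$, put
\[
  \varphi_d=\sum_{\ell\in d}X_\ell\,s_\ell .
\]
Given vectors $\xi_\ell\in\F^k$ for $\ell\in O_v$, let $M_v$ be the matrix with
rows indexed by $S_v\times[k]$ and with the columns
\begin{equation}\label{eq:columns}
  \varphi_d\otimes\varepsilon_i\quad(d\in D_v,\ i\in[k])
  \qquad\text{and}\qquad
  s_\ell\otimes\xi_\ell\quad(\ell\in O_v),
\end{equation}
in some fixed order. It is square by Lemma~\ref{lem:count}. Define
\[
  f_v\bigl((\xi_\ell)_{\ell\in O_v}\bigr)
  =\text{the coefficient of }\prod_{d\in D_v}\prod_{\ell\in d}X_\ell
  \text{ in }\det M_v .
\]
The empty matrix has determinant one. The function $f_v$ is linear in each
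$\xi_\ell$, and it is a constant if $v$ is a root.

\begin{lemma}\label{lem:forms}
The forms $f_v$ have the following properties.
\begin{enumerate}[(a)]
\item If $c_v+1$ arguments of $f_v$ equal the same nonzero vector, then the
  value of $f_v$ is zero.
\item Let $\sigma$ range over the maps from the legs with top $v$ to $[k]$
  that are bijective on every end block at $v$. Then, up to a sign depending
  only on $v$,
  \begin{equation}\label{eq:rec}
    f_v\bigl((\xi_\ell)_{\ell\in O_v}\bigr)
    =\sum_\sigma\ \prod_{d}\operatorname{sgn}(\sigma|_d)\
      \prod_{b}\det(\xi_\ell)_{\ell\in b}\
      \prod_{u}f_u\bigl((\xi_\ell)_{\ell\in O_u}\bigr).
  \end{equation}
  Here $d$, $b$, and $u$ range over the end blocks at $v$, the start blocks at
  $v$, and the children of~$v$. For a leg $\ell$ with top $v$, we put
  $\xi_\ell=\varepsilon_{\sigma(\ell)}$.
\item If $v$ is a root, then $f_v\ne0$.
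\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $\xi_\ell=\eta\ne0$ for all $\ell$ in a set
$A\subseteq O_v$ of size $c_v+1$. By Lemma~\ref{lem:count}, the vectors
$\varphi_d$ for $d\in D_v$ and $s_\ell$ for $\ell\in A$ are $|S_v|+1$ vectors
in a space of dimension $|S_v|$. So there is a nontrivial relation
$\sum_d\alpha_d\varphi_d+\sum_{\ell\in A}\beta_\ell s_\ell=0$ over the field of
rational functions in the $X_\ell$. Tensoring with
$\eta=\sum_i\eta_i\varepsilon_i$ gives
\[
  \sum_{d,i}\alpha_d\eta_i\,(\varphi_d\otimes\varepsilon_i)
  +\sum_{\ell\in A}\beta_\ell\,(s_\ell\otimes\xi_\ell)=0 .
\]
As $\eta\neq0$, this is a nontrivial relation among the
columns~\eqref{eq:columns}. Hence $\det M_v$ is the zero polynomial.

(b) Let $d$ be an end block at $v$. The variables $X_\ell$ with $\ell\in d$
occur only in the $k$ columns $\varphi_d\otimes\varepsilon_i$, and each of
these columns is linear and homogeneous in them. Expand the determinant in
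these columns. The terms containing $\prod_{\ell\in d}X_\ell$ correspond to
the bijections $\sigma\colon d\to[k]$, with
$s_\ell\otimes\varepsilon_{\sigma(\ell)}$ in position $\sigma(\ell)$. Sorting
these columns into the fixed order of $d$ contributes the sign of the
bijection.

Do this for all end blocks at $v$. In each resulting matrix, there is a column
$s_\ell\otimes\xi_\ell$ for every leg that has top $v$ or belongs to $O_v$.
These are exactly the legs that have bottom $v$ or belong to $O_u$ for a child
$u$. After a permutation of rows and columns that does not depend on $\sigma$
or on the $\xi_\ell$, the matrix is therefore block diagonal. It has one
diagonal block $M_u$ for each child $u$, and one diagonal block
$(\xi_\ell)_{\ell\in b}$ for each start block $b$ at $v$. Different matrices
$M_u$ involve disjoint sets of indeterminates, so extracting the remaining
coefficient gives~\eqref{eq:rec}.

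(c) If $v$ is a root, then $O_v$ is empty. Up to the order of rows and
columns, $M_v=Y\otimes I_k$, where $Y_{bd}=\sum_{\ell\in b\cap d}X_\ell$ for
$b\in S_v$ and $d\in D_v$. Thus $\det M_v=\pm(\det Y)^k$. The matrix
$L_{bd}=|b\cap d|$ has all row and column sums equal to $k=p-1$. Among the
monomials in the entries of $Y$, only $\prod Y_{bd}^{L_{bd}}$ contains the
product of all the $X_\ell$, and it does so with coefficient $\prod L_{bd}!$.
By Theorem~\ref{thm:glynn}, we get $f_v=\pm C_L\prod L_{bd}!=\pm1$ in $\F$.
\end{proof}

We state the coloring rule in a form that covers all later applications. A
\emph{request} is a set of pairwise edge-disjoint real legs that must receive
the same color. A sequence of requests is \emph{top-down} if the top of a leg
is never a proper ancestor of the top of a leg in the same or an earlier
request.

\begin{lemma}\label{lem:rule}
Let $k+1$ be prime. Consider a top-down sequence of requests in a rooted
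forest, each with at most $t$ legs, such that all legs together have
congestion at most $k$. If every request has a list of $t(k-1)+1$ colors, then
there is a feasible coloring from these lists.
\end{lemma}
\begin{proof}
Choose $\F$ large enough to identify the colors with distinct elements of it.
Represent the color $\gamma$ by $\nu(\gamma)=(1,\gamma,\dots,\gamma^{k-1})$.
By the Vandermonde determinant, any $k$ of these vectors are linearly
independent.

Given a partial coloring, substitute $\xi_\ell=\nu(\gamma)$ for each leg
$\ell$ of color $\gamma$. Call a vertex $v$ \emph{alive} if vectors can be
chosen for the uncolored legs in $O_v$ so that $f_v\ne0$. Virtual legs always
remain uncolored. We will use the following observation.
\begin{itemize}
\item[$(*)$] If $v$ is alive and no leg with top $v$ is colored, then every
  child of $v$ is alive.
\end{itemize}
Indeed, choose vectors with $f_v\ne0$. Some summand in~\eqref{eq:rec} is
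nonzero, and so is each of its factors $f_u$. The map $\sigma$ assigns vectors
only to uncolored legs. Hence the arguments of $f_u$ agree with the partial
coloring, and $u$ is alive.

By Lemma~\ref{lem:forms}(c) and $(*)$, all vertices are alive initially. We
color the requests in the given order and maintain this property.

Let $\ell$ be a leg of the next request, and let $u$ be the lower end of its
highest edge. Consider the vectors $\eta$ for which the additional
substitution $\xi_\ell=\eta$ makes $f_u$ identically zero in its remaining
arguments. They form a subspace of $\F^k$, since $f_u$ is multilinear. The
subspace is proper, since $u$ is alive. It therefore contains $\nu(\gamma)$
for at most $k-1$ colors $\gamma$, which we call \emph{forbidden} for $\ell$.
The list of the request contains a color that is forbidden for none of its
legs. Give this color to the request.

The status of a vertex can change only if the edge above it lies on a leg
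$\ell$ of this request. There is at most one such leg, because the legs are
edge-disjoint. The lower end of the highest edge of $\ell$ stays alive by the
choice of the color. Since the sequence is top-down, no colored leg has its
top at an inner vertex of $\ell$. Applying $(*)$ repeatedly down $\ell$ shows
that the lower ends of all its other edges stay alive too.

In the end, all requests are colored and all vertices are alive. By
Lemma~\ref{lem:forms}(a), no color appears more than $c_v$ times in any $O_v$.
\end{proof}

\begin{theorem}\label{thm:prime}
Let $k+1$ be prime and let $\PP$ have congestion at most $k$. If every path
has a list of $2k-1$ colors, then $\PP$ has a feasible coloring from these
lists.
\end{theorem}
\begin{proof}
Root $T$ anywhere and regard each path as a request with one or two legs. Sort
the paths by increasing depth of their highest vertex. This sequence is
top-down, so Lemma~\ref{lem:rule} applies with $t=2$.
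\end{proof}

\subsection{Existence for Arbitrary $k$}

Rounding $k+1$ up to the next prime already gives $(2+o(1))k$ colors. To make
the loss constant, we divide the instance into three parts, each suited to its
own prime. The division uses iterated relaxation and a counting argument of
K\"onemann, Parekh, and Pritchard~\cite{KPP}. We include the proof because we
need bounds on both sides.

\begin{lemma}\label{lem:split}
Let $k_1,k_2\ge2$ be integers. A family $\PP$ of congestion at most
$k_1+k_2-4$ can be partitioned in polynomial time into two families of
congestion at most $k_1$ and $k_2$.
\end{lemma}
\begin{proof}
We may assume that $\PP$ is nonempty. Put $\theta=(k_1-2)/(k_1+k_2-4)$. For
$x\in[0,1]^{\PP}$, let $x(e)$ be the sum of $x_P$ over the paths through $e$.
The constraints
\[
  \lfloor\theta n(e)\rfloor\le x(e)\le\lceil\theta n(e)\rceil
\]
are satisfied by the constant vector $\theta$. Repeat the following steps.
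Compute an extreme point of the current system and permanently fix its
integral coordinates. Stop if no coordinate is fractional. Otherwise, discard
the constraints of an edge that is tight and lies on between one and three
fractional paths.

We show that such an edge exists. Let there be $q\ge1$ fractional paths. As
$x$ is an extreme point, there are $q$ tight edges whose incidence vectors,
restricted to these paths, are linearly independent. Contract all other edges
of $T$. In the resulting tree, let $a_1$, $a_2$, and $a_3$ count the vertices
of degree one, two, and at least three. Since $a_3\le a_1-2$, we have
\[
  q=a_1+a_2+a_3-1\le 2a_1+a_2-3 .
\]
At a vertex of degree two, the two incidence vectors differ, and their
difference is supported on the fractional paths ending there. Both values
$x(e)$ are integers, so at least two fractional paths end there. If each of
the $q$ edges lay on at least four fractional paths, then at least four would
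end at each leaf. Counting ends would give $2q\ge4a_1+2a_2$, a contradiction.

The process therefore ends with an integral vector. When an edge is discarded,
its at most three fractional variables have an integer sum, which is one or
two. This sum subsequently changes by at most two. Hence the paths with
$x_P=1$ have load at most
\[
  \lceil\theta n(e)\rceil+2\le(k_1-2)\,c(e)+2\le k_1c(e).
\]
In the same way, the other paths have load at most
$\lceil(1-\theta)n(e)\rceil+2\le k_2c(e)$.
\end{proof}

\begin{theorem}\label{thm:all}
Every family of paths of congestion at most $k$ in a capacitated tree has a
feasible coloring with $2k+15$ colors.
\end{theorem}
\begin{proof}
Let $m\ge13$ be the odd number among $k+11$ and $k+12$. Every odd number
greater than five is a sum of three primes~\cite{Helfgott}, so
$m=p_1+p_2+p_3$ with $p_1\le p_2\le p_3$.

If $p_1=2$, then $p_2=2$ and $p_3=m-4>k$. In this case
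Theorem~\ref{thm:prime} gives a coloring with $2p_3-3\le2k+13$ colors.

Otherwise, put $k_i=p_i-1$. Then $k_1,k_2\ge2$, $k_3\ge4$, and
$k\le k_1+k_2+k_3-8$. By Lemma~\ref{lem:split}, the family splits into parts
of congestion at most $k_1$ and $k_2+k_3-4$. The second part splits again into
parts of congestion at most $k_2$ and $k_3$. Color the three parts by
Theorem~\ref{thm:prime}, with disjoint sets of colors. The total number of
colors is $\sum_i(2p_i-3)=2m-9\le2k+15$.
\end{proof}

For the bound $2k+O(1)$, Vinogradov's classical theorem for sufficiently large
odd numbers can be used in place of~\cite{Helfgott}.

\subsection{A Polynomial-Time Algorithm}

The form $f_v$ has exponentially many coefficients in terms of the load above
$v$, and this load can be large even when $k$ is small. We therefore replace
each edge by several edges of bounded load. The grouping below is modeled on
the bins of~\cite{CMS}. Our groups are larger, so the congestion increases by
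only one.

\begin{lemma}\label{lem:fpt}
Let $p\ge3$ be prime. A family of paths of congestion at most $p-2$ can be
feasibly colored with $2p-3$ colors in time $2^{O(p^2\log p)}$ times a
polynomial in the input size.
\end{lemma}
\begin{proof}
Put $h=p-2$. Root $T$ and split the paths into legs. We maintain disjoint
\emph{groups} of legs, and call a group \emph{small} if it has fewer than
$h^2$ members. Visit the vertices by decreasing depth, and perform the
following operations at each vertex $v$.
\begin{enumerate}
\item For each path with highest vertex $v$ in turn, remove its legs from
  their groups, one at a time. Discard a group when it becomes empty.
\item Create a singleton group for each leg with bottom $v$.
\item The legs through the edge above $v$ are now partitioned into groups.
  While two of these groups are small, merge them.
\end{enumerate}
No group ever has $2h^2$ or more members.

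Build a rooted forest $F$ whose vertices are the individual removals,
creations, and merges. A nonempty group produced by an operation is the input
of exactly one later operation. Make the latter the parent of the former, and
identify the connecting edge with this group. Every vertex of $F$ has at most
two children. Each leg of $T$ becomes a leg of $F$, running from its creation
to its removal through exactly the groups that contain it.

The two legs of a path stay in groups belonging to different children of its
highest vertex until both have been removed. So they are edge-disjoint in $F$,
and neither removal is an ancestor of the other. Since ancestors are later
operations, the paths in reverse order of removal form a top-down sequence of
requests in $F$.

Give a group of size $s$ the capacity $\lceil s/h\rceil$ if it is small, and
$\lfloor s/h\rfloor$ otherwise. In the second case $\lfloor s/h\rfloor\ge h$,
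and hence $s<h\lfloor s/h\rfloor+h\le(h+1)\lfloor s/h\rfloor$. The congestion
in $F$ is thus at most $h+1=p-1$, and Lemma~\ref{lem:rule} gives a coloring
with $2p-3$ colors that is feasible in $F$.

This coloring is also feasible in $T$. After Step~3, the legs through the edge
$e$ above $v$ are partitioned into groups of which at most one is small. The
sum of their capacities is an integer less than $n(e)/h+1$. It is therefore at
most $\lceil n(e)/h\rceil\le c(e)$.

For the running time, take the field with $p^2$ elements. The forest has
$O(n)$ vertices and capacities $O(p)$. After adding virtual legs, each vertex
meets $O(p^2)$ legs. Each form can thus be stored as a table of $p^{O(p^2)}$
coefficients. Up to an irrelevant sign, it can be computed from the tables of
the children by~\eqref{eq:rec} in time $p^{O(p^2)}$. The forbidden colors of a
leg are found by substitution within the same bound.
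\end{proof}

\begin{theorem}\label{thm:alg}
For an instance of \cpc\ with congestion $k\ge2$, a feasible coloring with
$2k+O\bigl(k/(\log k)^{1/3}\bigr)$ colors can be found in deterministic
polynomial time.
\end{theorem}
\begin{proof}
Let $p$ be the smallest prime with $p\ge7+(\log k)^{1/3}$. By Bertrand's
postulate, $p=O((\log k)^{1/3})$. While the remaining paths have congestion
$k'>p-2$, apply Lemma~\ref{lem:split} with $k_1=p-2$ and $k_2=k'-(p-6)$, and
set the first part aside. Including the last remainder, this gives at most
$\lceil k/(p-6)\rceil$ families of congestion at most $p-2$. Color them by
Lemma~\ref{lem:fpt}, with disjoint sets of colors. The number of colors is at
most
\[
  (2p-3)\Bigl(\frac{k}{p-6}+1\Bigr)=2k+\frac{9k}{p-6}+2p-3 .
\]
Since $p^2\log p=O(\log k)$ and $k\le n$, the running time is polynomial.
\end{proof}

\section{Generalizations}\label{sec:gen}

We give three further applications. The second also shows that the number of
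colors in Lemma~\ref{lem:rule} is best possible.

\subparagraph{Bidirected Trees.}
Here the paths are directed, and each edge has a separate capacity for each
direction. Load and congestion are measured per direction.

\begin{theorem}
Directed paths of congestion at most $k$ in a bidirected tree have a feasible
coloring with $2p-3=(2+o(1))k$ colors, where $p$ is the smallest prime greater
than $k$.
\end{theorem}
\begin{proof}
Root the tree and take two copies of it, one with the upward capacities and
one with the downward capacities. Put the ascending part of each path into the
first copy and the descending part into the second. Sort the paths by
increasing depth of their highest vertex, and apply Lemma~\ref{lem:rule} with
$t=2$ and congestion $p-1$. The prime number theorem gives $p=(1+o(1))k$.
\end{proof}

\subparagraph{Intervals with a Common Start.}
Consider $t$ resources, each with a positive integer capacity in every time
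slot. A \emph{job} occupies one interval of slots on each resource. Its $t$
intervals begin in the same slot but may end in different slots. Each color
class of jobs must respect all capacities.

\begin{theorem}\label{thm:tracks}
If $k+1$ is prime, then jobs of congestion at most $k$ on $t$ resources have a
feasible coloring with $t(k-1)+1$ colors. For all $k$ and $t$, some instance
needs this many colors. In particular, the worst case is $(1+o(1))tk$ as
$k\to\infty$.
\end{theorem}
\begin{proof}
Represent each resource by a path whose edges are the time slots, rooted at
the earliest time. The jobs in order of their start form a top-down sequence,
so Lemma~\ref{lem:rule} gives the upper bound. For general $k$, round $k+1$ up
to a prime.

For the lower bound, we may assume $k\ge2$. Take unit capacities and
$n=t(k-1)+1$ jobs. Job $i$ occupies only slot $i$ on every resource, with one
exception: if $i<n$, it occupies slots $i,\dots,n$ on resource
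$\lceil i/(k-1)\rceil$. Each resource has $k-1$ such long intervals, so its
load never exceeds $k$. Any two jobs $i<j$ meet in slot $j$ of resource
$\lceil i/(k-1)\rceil$. Hence all $n$ jobs need different colors.
\end{proof}

\subparagraph{Paths with Demands.}
Now let every path have a positive real demand, and allow real capacities.
Loads are sums of demands, and $k$ is again the largest ratio of load to
capacity, rounded up. We make the usual assumption that no demand exceeds the
smallest capacity; see~\cite{KKW} for earlier constant-factor bounds. The
following proof uses standard grouping by demand, as in~\cite{CMS}.

\begin{theorem}
Under this assumption, there is a feasible coloring with $22k+45$ colors, and
one with $(22+o(1))k$ colors can be found in polynomial time.
\end{theorem}
\begin{proof}
Scale the instance so that all demands are at most one and all capacities are
at least one. For $j\ge0$, let $\PP_j$ consist of the paths with demand in
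$(2^{-j-1},2^{-j}]$, and let $n_j(e)$ be the number of these paths through
$e$. Then $\sum_j2^{-j}n_j(e)\le2k\,c(e)$. We treat each $\PP_j$ as an
instance with unit demands.

For $\PP_0$, use the capacities $\lfloor c(e)\rfloor\ge c(e)/2$, which give
congestion at most $4k$. For $\PP_1$, use $\lfloor2c(e)\rfloor\ge4c(e)/3$,
which give congestion at most $3k$. In both cases, a feasible color class also
respects the original capacities. By Theorem~\ref{thm:all}, these two families
need at most $8k+15$ and $6k+15$ colors.

For $j\ge2$, use the capacities $\lfloor n_j(e)/(4k)\rfloor+1$, which give
congestion at most $4k$. Color all these families with one further set of
$8k+15$ colors. The total demand of one such color on $e$ is at most
\[
  \sum_{j\ge2}2^{-j}\Bigl(\frac{n_j(e)}{4k}+1\Bigr)
  \le\frac{c(e)}{2}+\frac12\le c(e).
\]
Altogether we use $22k+45$ colors. For the algorithm, use
Theorem~\ref{thm:alg} in place of Theorem~\ref{thm:all}.
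\end{proof}

\section{Open Questions}

\begin{itemize}
\item The best leading constant for capacitated trees lies between $3/2$
  and~$2$. By Theorem~\ref{thm:tracks}, an improvement must use more about
  paths than that they form a top-down sequence of requests with two legs.
\item Does Lemma~\ref{lem:rule} hold for every $k$? Primality is used only in
  Lemma~\ref{lem:forms}(c). That step does not extend directly, because
  coefficients of $(\det Y)^k$ can vanish when $k+1$ is composite~\cite{IS}.
\item Can a coloring with $2k+O(1)$ colors be found in polynomial time?
\end{itemize}

\end{document}
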